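\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
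\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\univ}{^{\mathrm{univ}}}
\newcommand{\step}[2]{\medskip\noindent\textit{Step #1. #2}\par\smallskip}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Bases of fibre spaces with strictly nef anti-log canonical divisor]{Negative curvature of the bases of fibre spaces with strictly nef relative anti-log canonical divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:X\to Y$ be a fibration onto a projective manifold, and let $(X,\Delta)$ be a projective pair which is log canonical over the generic point of $Y$. We prove that if $-(K_{X/Y}+\Delta)$ is strictly nef, then $Y$ carries a K\"ahler metric of negative holomorphic sectional curvature. For klt pairs, $Y$ was known to be hyperbolic and canonically polarized. We also determine which manifolds $Y$ occur: they are exactly those whose fundamental group has a unitary representation that is not virtually solvable on any curve. The curvature statement holds for every projective manifold with such a representation, unitary or not.
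\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Varieties are complex unless a finite field is specified, and manifolds are connected. A $\QQ$-Cartier divisor on a projective variety is \emph{strictly nef} if it has positive degree on each curve. This is a natural condition to impose on the relative anti-log canonical divisor $-(K_{X/Y}+\Delta)$ of a fibration $f:X\to Y$. Indeed, over a curve this divisor cannot be ample when the pair is log canonical (\cite[Theorem 5.1]{AD13}), whereas Mumford's ruled surfaces show that it can be strictly nef. Liu, Ou, Wang, Yang and Zhong discovered that the condition puts strong restrictions on the base.

\begin{thm}[{\cite[Theorem B]{LOWYZ21}}]\label{t.source}
Let $(X,\Delta)$ be a projective klt pair and $f:X\to Y$ a fibration onto a projective manifold. If $-(K_{X/Y}+\Delta)$ is strictly nef, then $f$ is locally constant, its fibres are rationally connected, $K_Y$ is ample and $Y$ is Kobayashi hyperbolic.
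\end{thm}

Both properties of $Y$ would follow from a K\"ahler metric of negative holomorphic sectional curvature, by the theorem of Wu and Yau \cite{WY16} and the Ahlfors--Schwarz lemma. Having such a metric is strictly stronger: Demailly constructed hyperbolic projective surfaces, necessarily canonically polarized, that carry no Hermitian metric of negative holomorphic sectional curvature (\cite[\S 8]{Dem97}). Our first main result produces the metric, and it also removes the klt assumption.

\begin{mainthm}\label{t.A}
Let $f:X\to Y$ be a fibration from a normal projective variety onto a projective manifold of positive dimension. Let $\Delta$ be an effective $\QQ$-divisor such that $K_X+\Delta$ is $\QQ$-Cartier and $(X,\Delta)$ is log canonical over the generic point of $Y$. If $-(K_{X/Y}+\Delta)$ is strictly nef, then the following hold.
\begin{enumerate}
\item[\rm(1)] $Y$ carries a K\"ahler metric $\omega$ of negative holomorphic sectional curvature.
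\item[\rm(2)] There are a smooth real function $\varphi$ on the universal cover $Y\univ$ and a constant $C>0$ such that $C^{-1}\omega\leqslant\ddb\varphi\leqslant C\omega$ and $|d\varphi|_\omega\leqslant C$.
\end{enumerate}
In particular, $Y$ is Kobayashi hyperbolic and $K_Y$ is ample.
\end{mainthm}

The hypotheses are sharp. The theorem fails as soon as a coefficient $1+\varepsilon$ is allowed in $\Delta$, or nodes are allowed on $Y$. The holomorphic sectional curvature cannot be replaced by the bisectional curvature. Moreover, in the log canonical case $f$ need not be locally trivial. All of this is shown in Example \ref{e.sharp}.

Our second main result says exactly which manifolds are the bases of such fibrations. By a \emph{curve} $C\to Y$ we mean a non-constant morphism from a smooth connected projective curve.

\begin{defn}
A representation $\rho:\pi_1(Y)\to\GL(r,\CC)$ is \emph{nowhere solvable} if, for every curve $C\to Y$, the image of $\pi_1(C)$ under $\rho$ is not virtually solvable.
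\end{defn}

\begin{mainthm}\label{t.B}
For a projective manifold $Y$ of positive dimension, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] There exist $f:X\to Y$ and $\Delta$ satisfying the hypotheses of Theorem \ref{t.A}.
\item[\rm(b)] There is a locally constant fibration $X\to Y$ in flag manifolds with $-K_{X/Y}$ strictly nef.
\item[\rm(c)] The group $\pi_1(Y)$ has a nowhere solvable unitary representation.
\end{enumerate}
\end{mainthm}

In the klt case, a nowhere solvable linear representation already appears in the proof of Theorem \ref{t.source} in \cite[Section 4]{LOWYZ21}. Theorem \ref{t.B} adds the unitarity, the converse and the log canonical case. It reduces Theorem \ref{t.A} to the next statement, whose proof takes up most of the paper.

\begin{mainthm}\label{t.C}
Let $Y$ be a projective manifold of positive dimension with a nowhere solvable representation $\rho:\pi_1(Y)\to\GL(r,\CC)$. Then conclusions {\rm(1)} and {\rm(2)} of Theorem \ref{t.A} hold for $Y$.
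\end{mainthm}

For $Y$ as in Theorem \ref{t.C}, the work of Zuo \cite{Zuo96} and Campana--Claudon--Eyssidieux \cite{CCE15} shows that all subvarieties are of general type, and that of Yamanoi \cite{Yam10} shows that there are no entire curves; see \cite{CDY22} for quasi-projective versions. These results do not provide a metric. A metric as in (1) is classical when $Y$ carries a variation of Hodge structure with immersive period map (\cite{GS69,Lu99}; cf.~\cite{BKT13}). In that setting, Eyssidieux \cite{Eys99} studied weak forms of K\"ahler hyperbolicity such as (2). In another direction, a metric as in (1) is obtained in \cite[Theorem 3.3]{NPC26} on manifolds of general type that already have a K\"ahler metric of non-positive sectional curvature.

In our situation there is no metric to start from, since a unitary representation has zero Higgs field. We therefore use all representations of rank at most $r$ together, as Eyssidieux does in \cite{Eys04}. The main point is that the eigenspaces of their Higgs fields define a big line bundle on an alteration of every subvariety of $Y$ (Proposition \ref{p.big}). This relies on an integrality statement (Proposition \ref{p.integral}), obtained by combining the counting argument of Esnault--Groechenig \cite{EG18} with the arithmetic local systems of Drinfeld \cite{Dri01} and de Jong--Esnault \cite{dJE24}. A Hahn--Banach argument in the manner of Sullivan \cite{Sul76} and Harvey--Lawson \cite{HL83} then gives a harmonic bundle $(E,\theta)$ and a function $\psi$ on $Y$, and the metric is
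\[
\omega=i\tr(\theta\wedge\theta^*)+\varepsilon\,\ddb e^{\lambda\psi}
\]
for $\lambda$ large and then $\varepsilon$ small. The results of \cite{Zuo96,CCE15,Yam10} are not used.

The form $\ddb\varphi$ in Theorem \ref{t.A} (2) need not be invariant under $\pi_1(Y)$, so we leave the following question open.

\begin{ques}
Is every manifold $Y$ as in Theorem \ref{t.B} K\"ahler hyperbolic in the sense of Gromov?
\end{ques}

\section{Preliminary results}\label{s.pre}

We follow \cite{Kol13} for singularities of pairs. A \emph{fibration} is a projective morphism $f:X\to Y$ with $f_*\cO_X=\cO_Y$. An \emph{alteration} is a surjective generically finite morphism from a projective manifold. The projective bundle $\PP(E)$ parametrizes rank one quotients.

Tangent vectors are of type $(1,0)$. For a real form $\alpha=i\sum\alpha_{j\bar k}\,dz^j\wedge d\bar z^k$ and a real function $\psi$ we write
\[
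\alpha(v)=\sum\alpha_{j\bar k}v^j\bar v^k,\qquad \cL\psi(v)=(\ddb\psi)(v).
\]
Linear maps of Hermitian spaces carry the Hilbert--Schmidt norm. An endomorphism $A$ is \emph{normal} if $[A,A^*]=0$.

\subsection{Harmonic bundles}
Let $M$ be a projective manifold. We denote by $M_B(M,k)$ the affine variety of semisimple representations of $\pi_1(M)$ of rank $k$. We use the following results of Corlette and Simpson.

\begin{thm}[\cite{Cor88,Sim92,Sim94}]\label{t.NAH}\leavevmode
\begin{enumerate}
\item[\rm(1)] The flat bundle $(E,\nabla)$ of a semisimple representation of $\pi_1(M)$ has a pluriharmonic metric, which is real analytic. Thus $\nabla=D'+D''+\theta+\theta^*$, where $D=D'+D''$ is the Chern connection of a holomorphic structure $D''$, the Higgs field $\theta$ is an $\End E$-valued $(1,0)$-form, and
\[
D''\theta=0,\qquad D'\theta=0,\qquad\theta\wedge\theta=0,\qquad D^2(v,\bar v)=-[\theta(v),\theta(v)^*].
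\]
Subrepresentations give orthogonal direct summands of this harmonic bundle. For an irreducible representation the metric is unique up to a constant.
\item[\rm(2)] This gives a bijection between isomorphism classes of semisimple representations and of polystable Higgs bundles with vanishing Chern classes. It is compatible with direct sums, tensor operations and pull-backs. In particular, pull-backs of semisimple representations are semisimple.
\item[\rm(3)] Rescaling the Higgs field defines an action of $\CC^*$ on $M_B(M,k)$ which preserves irreducibility. Its fixed points underlie polarized complex variations of Hodge structure.
\item[\rm(4)] The points of $M_B(M,k)$ with nilpotent Higgs field form a compact set.
\end{enumerate}
\end{thm}

Holomorphic sections and subbundles of $E$ always refer to $D''$. We record three standard computations.

\begin{lem}\label{l.formulas}
Let $(E,\theta)$ be a harmonic bundle on $M$.
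\begin{enumerate}
\item[\rm(1)] Let $F\subseteq E$ be a $\theta$-invariant holomorphic subbundle. The curvature form $\Theta_F$ of $\det F^*$ is semipositive. For $v\in T_xM$, we have $\Theta_F(v)=0$ if and only if both $D'_v$ and $\theta(v)^*$ map local sections of $F$ into $F_x$.
\item[\rm(2)] The form $\omega_E=i\tr(\theta\wedge\theta^*)$ is closed. If $g$ is a holomorphic disc in $M$ with coordinate $t$ and $A=\theta(g')$, then
\[
\partial_t\partial_{\bar t}|A|^2=|D'_tA|^2+|[A,A^*]|^2.
\]
\item[\rm(3)] Let $e\neq0$ be a local flat section, let $A=\theta(v)$, and let $\perp$ denote the component orthogonal to $e$. Then
\[
\partial\log|e|^2(v)=-2\frac{\langle Ae,e\rangle}{|e|^2},\qquad
\cL\log|e|^2(v)=2\,\frac{|(Ae)^\perp|^2+|(A^*e)^\perp|^2}{|e|^2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\pi$ be the orthogonal projection onto $F$ and put $A=\theta(v)$. Since $A$ preserves $F$, we have $\tr(\pi[A,A^*])=|(1-\pi)A^*\pi|^2$. The curvature formula for a subbundle gives
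\[
\Theta_F(v)=|(1-\pi)D'_v|_F|^2+|(1-\pi)A^*\pi|^2.
\]

(2) The form is closed because $D\theta=0$. The section $A$ is holomorphic, so
\[
\partial_t\partial_{\bar t}|A|^2=|D'_tA|^2+\langle[[A,A^*],A],A\rangle,
\]
and the last term equals $|[A,A^*]|^2$.

(3) Along a disc tangent to $v$ we have $D'_te=-Ae$ and $D''_{\bar t}e=-A^*e$. Hence $\partial_t|e|^2=-2\langle Ae,e\rangle$ and $\partial_t\partial_{\bar t}|e|^2=2(|Ae|^2+|A^*e|^2)$. Both formulas follow.
\end{proof}

\subsection{A line bundle attached to the eigenspaces of a Higgs field}\label{ss.adapted}
Let $V$ be a semisimple representation of the fundamental group of a projective manifold $Z$, with harmonic bundle $(E,\theta)$. We say that $Z$ is \emph{adapted} to $V$ if the following two conditions hold.
\begin{itemize}
\item $\det(T-\theta)=\prod_\eta(T-\eta)^{m_\eta}$ for distinct holomorphic $1$-forms $\eta$ on $Z$, called the \emph{eigenforms} of $V$.
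\item For each eigenform $\eta$ and each $1\leqslant k\leqslant\rk E$, the kernel $E_{\eta,k}$ of the $k$-th iterate $E\to E\otimes(\Omega^1_Z)^{\otimes k}$ of $\theta-\eta$ is a subbundle of $E$.
\end{itemize}
Some alteration of $Z$ is adapted to the pull-back of $V$. Indeed, the commuting operators $\theta(v)$ become triangular over a finite extension of $\CC(Z)$, and their eigenvalues are integral over $\cO_Z$, hence regular. The saturated subsheaves $E_{\eta,k}$ then become subbundles after a blow-up. Every further alteration is again adapted.

Assume that $Z$ is adapted to $V$. Each $\theta(v)-\eta(v)$ maps $E_{\eta,k}$ into $E_{\eta,k-1}$, where $E_{\eta,0}=0$. By Lemma \ref{l.formulas} (1), the line bundle
\[
P_V=\bigotimes_{\eta,k}\det E_{\eta,k}^*
\]
has semipositive curvature form $\Theta_V=\sum_{\eta,k}\Theta_{E_{\eta,k}}$. This use of kernels of Higgs fields goes back to Zuo \cite{Zuo00}.

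For a non-empty set $J$ of eigenforms put $E_J=\sum_{\eta\in J}E_{\eta,\rk E}$. We fix a dense Zariski open set $Z_V^\circ\subseteq Z$ over which $E=\bigoplus_\eta E_{\eta,\rk E}$, the iterates above have constant rank, and so do all the bundle maps
\begin{equation}\label{eq.KJ}
T_Z\longrightarrow\End(E_J)/\CC\,\mathrm{id},\qquad v\longmapsto\theta(v)|_{E_J}.
\end{equation}
Over $Z_V^\circ$, let $\pi_J$ be the projection onto $E_J$ along the remaining summands. It is holomorphic and commutes with $\theta$. For a tangent vector $v$, call the level sets of $\eta\mapsto\eta(v)$ the \emph{$v$-classes}. If $v$ lies over $x\in Z_V^\circ$, the generalized eigenspaces of $\theta(v)$ are the spaces $E_{J,x}$, where $J$ runs over the $v$-classes.

The next two lemmas describe the null directions of $\Theta_V$.

\begin{lem}\label{l.null}
Let $v$ be a tangent vector at $x\in Z_V^\circ$ such that $\theta(v)$ is normal. Then $\pi_J(x)$ is self-adjoint for every $v$-class $J$. If moreover $D'_v\pi_J=0$ for every $v$-class $J$, then $\Theta_V(v)=0$.
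\end{lem}

\begin{proof}
By normality, the spaces $E_{J,x}$ are mutually orthogonal, and $\theta(v)$ and $\theta(v)^*$ act on each of them by scalars. This proves the first claim, and shows that $\theta(v)^*$ preserves every $E_{\eta,k}$ at $x$. By Lemma \ref{l.formulas} (1), it remains to show the same for $D'_v$.

Let $J$ be the $v$-class of $\eta$. The vector $v$ lies in the kernel of \eqref{eq.KJ}, which is a subbundle. Extend $v$ to a local holomorphic section of this kernel. On $E_J$ put $N=\theta-\eta$ and $D^J=\pi_JD'$. Then $N(v)=0$ identically. Since $\eta$ is closed, $D'(\theta-\eta)=0$. We compose this identity with $\pi_J$, which commutes with $\theta$, and obtain for every local holomorphic vector field $w$
\[
[D^J_v,N(w)]=[D^J_w,N(v)]+N([v,w])=N([v,w]).
\]
Let $e$ be a local section of $E_{\eta,k}$. Then $N(w_1)\cdots N(w_k)e=0$ for all $w_1,\dots,w_k$. Applying $D^J_v$ gives $N(w_1)\cdots N(w_k)D^J_ve=0$, so $D^J_ve$ takes values in $E_{\eta,k}$. Finally, at the point $x$,
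\[
D'_ve=D'_v(\pi_Je)=(D'_v\pi_J)e+D^J_ve=D^J_ve.\qedhere
\]
\end{proof}

\begin{lem}\label{l.scalar}
Suppose that $V$ is irreducible. Over a dense open subset of $Z$ for the Euclidean topology, $\Theta_V(v)=0$ implies that $\theta(v)$ is a scalar.
\end{lem}

\begin{proof}
Let $J$ be a non-empty proper subset of the eigenforms. We claim that the real analytic section $\pi_J-\pi_J^*$ does not vanish identically on $Z_V^\circ$. Otherwise $\pi_J$, which commutes with $D''$ and $\theta$, would also commute with $D'$ and $\theta^*$. Then $E_J$ would be a flat subbundle over $Z_V^\circ$. This contradicts irreducibility, because $\pi_1(Z_V^\circ)\to\pi_1(Z)$ is surjective. Hence the points $x\in Z_V^\circ$ at which none of these $\pi_J$ is self-adjoint form a dense open set.

Let $v$ be a vector at such a point with $\Theta_V(v)=0$. Every $E_{\eta,k}$ is preserved at $x$ by $\theta(v)$ and $\theta(v)^*$. So $\theta(v)-\eta(v)$ preserves the orthogonal complement of $E_{\eta,k-1}$ in $E_{\eta,k}$. It also maps this complement into $E_{\eta,k-1}$, and therefore kills it. Thus $\theta(v)$ is diagonalizable. For a $v$-class $J$, the orthogonal complement of the eigenspace $E_{J,x}$ is $\theta(v)$-invariant, so it is the sum of the other eigenspaces. Hence $\pi_J(x)$ is self-adjoint. By the choice of $x$ there is only one $v$-class.
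\end{proof}

\section{Unitary representations, Proof of Theorem \ref{t.B}}

In this section we pass between fibrations and representations. For klt pairs we rely on the structure theorem of Campana--Cao--Matsumura and Matsumura--Wang.

\begin{thm}[\cite{CCM21,MW21}; see {\cite[Theorem 4.2]{LOWYZ21}}]\label{t.structure}
Let $(S,B)$ be a projective klt pair and $S\to T$ a fibration onto a projective manifold, with $-(K_{S/T}+B)$ nef. Then the fibration is locally constant: for a fibre $(F,B_F)$ and a homomorphism $\pi_1(T)\to\Aut(F,B_F)$, there is an isomorphism over $T$
\[
(S,B)\cong(T\univ\times F,\mathrm{pr}_2^*B_F)/\pi_1(T).
\]
Moreover, $F$ has a $\pi_1(T)$-linearized ample line bundle.
\end{thm}

We shall apply it to a minimal log canonical centre. The following lemma makes this possible.

\begin{lem}\label{l.centres}
Let $h:S\to Y$ be a surjective morphism from a normal projective variety onto a projective manifold of positive dimension, with Stein factorization $S\to T\to Y$. Let $B\geqslant0$ be a $\QQ$-divisor such that $N=-(K_{S/Y}+B)$ is $\QQ$-Cartier and nef, and $(S,B)$ is log canonical over the generic point of $Y$. Then $T\to Y$ is \'etale, $(S,B)$ is log canonical, and all its log canonical centres dominate $Y$.
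\end{lem}

\begin{proof}
Let $T'\to T$ be a projective birational morphism with $T'$ normal. For a prime divisor $D\subset T'$, let $t_D$ be the log canonical threshold, over the generic point of $D$, of the pull-back of $D$ with respect to the crepant pull-back of $(S,B)$. Put $B_{T'}=\sum(1-t_D)D$, and let $R_{T'}=K_{T'/Y}\geqslant0$ be the ramification divisor.

Regard $(S,B+N)$ as a generalized pair with nef part $N$. Its singularities are those of $(S,B)$, and $K_S+B+N=h^*K_Y$. Its moduli divisor on $T'$ is therefore $-(R_{T'}+B_{T'})$. By \cite[Theorem 1.4]{Fil20}, the moduli divisor of a relatively trivial generalized sub-pair which is log canonical over the generic point is nef on all sufficiently high models $T'$. (Vertical coefficients of $B$ larger than one are harmless: subtracting a pull-back from $T$ does not change the moduli divisor.)

As $B\geqslant0$, we have $B_T\geqslant0$. So the anti-nef divisor $R_{T'}+B_{T'}$ has effective push-forward $R_T+B_T$. It is effective by the negativity lemma, and hence zero. In particular $R_T=0$, and $T\to Y$ is \'etale by purity of the branch locus. Moreover $B_{T'}\leqslant0$, so $t_D\geqslant1$ for every divisor $D$ over $T$.

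Let $G$ be a divisor over $S$ whose centre does not dominate $T$. The restriction of $\mathrm{ord}_G$ to $\CC(T)$ is $m\,\mathrm{ord}_D$ for a divisor $D$ over $T$ and an integer $m\geqslant1$. The log discrepancy of $G$ is then at least $mt_D>0$. Divisors with dominant centre have non-negative log discrepancy by assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.B}]
The implication (b)$\Rightarrow$(a) is trivial.

Assume (c). Let $E$ be the associated unitary flat bundle and $X\to Y$ its bundle of complete flags, with tautological subbundles $E_k$. Since $c_1(E)\equiv0$, we have $-K_{X/Y}\equiv-2\sum_kc_1(E_k)$. By Lemma \ref{l.formulas} (1) with $\theta=0$, this divisor is nef. If it has degree zero on a curve $C\to X$, then all the $E_k$ are flat along $C$, so $\pi_1(C)$ has triangular monodromy. By (c), the curve $C$ lies in a fibre. This is impossible because flag manifolds are Fano. Hence (b) holds.

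It remains to prove (a)$\Rightarrow$(c).

\step{1}{Reduction to a locally constant fibration.}

By Lemma \ref{l.centres}, $(X,\Delta)$ is log canonical and its log canonical centres dominate $Y$. Let $(X',\Delta')$ be a crepant dlt modification. Let $S$ be a minimal log canonical centre of $(X',\Delta')$, or $S=X'$ if there is none. By adjunction (\cite[Section 4.2]{Kol13}), $S$ is normal and $(K_{X'}+\Delta')|_S\sim_\QQ K_S+B$ for a klt pair $(S,B)$. The divisor $N=-(K_{S/Y}+B)$ is nef, and it is positive on every curve that is not contracted in $Y$.

By Lemma \ref{l.centres} again, $S\to Y$ factors as a fibration $S\to T$ followed by a finite \'etale cover $T\to Y$. A nowhere solvable unitary representation of $\pi_1(T)$ induces one of $\pi_1(Y)$, since the restriction of the induced representation contains the original one. So it suffices to prove (c) for $T$, and we may replace $T$ by finite \'etale covers.

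Apply Theorem \ref{t.structure} to $S\to T$. The image of $\pi_1(T)$ lies in a linear algebraic group acting on $F$, and after a finite \'etale cover we may take this group connected. A closed orbit $O\subseteq F$ is a rational homogeneous manifold. Choose $m>0$ with $mN$ Cartier. The line bundle $\cO_S(mN)$ is the quotient of $\mathrm{pr}_2^*\cO_F(-m(K_F+B_F))$ by its natural linearization. Its restriction to $O$ is nef, hence globally generated.

Let $\cE$ be the flat bundle on $T$ with fibre $H^0(O,mN|_O)$. Let $O'$ be the image of $O$ in the projective space of this fibre, and put $d=\dim O'$. We obtain
\[
S'=(T\univ\times O')/\pi_1(T)\subseteq\PP(\cE),\qquad\xi=\cO_{\PP(\cE)}(1)|_{S'}.
\]
The subvariety $(T\univ\times O)/\pi_1(T)$ of $S$ maps onto $S'$, and $\xi$ pulls back to $mN$. As $\xi$ is also ample over $T$, it is strictly nef.

For a curve $C\to T$, let $p:S'_C\to C$ be the base change and $\xi_C$ the pull-back of $\xi$, which is again strictly nef. All the sheaves $R^jp_*\xi_C^{\otimes k}$ are flat bundles, so they have degree zero. Hence $\chi(S'_C,\xi_C^{\otimes k})=O(k^d)$, that is,
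\begin{equation}\label{eq.volume}
\xi_C^{d+1}=0.
\end{equation}

\step{2}{The bundle $\cE$ is numerically flat.}

Let $C\to T$ be a curve and $L\subseteq\cE_C$ a line subbundle. Since $O'$ spans its projective space, $L$ defines a non-zero section of $\xi_C\otimes p^*L^{-1}$. By \eqref{eq.volume},
\[
0\leqslant\xi_C^d\cdot(\xi_C-p^*L)=-\deg L\cdot\deg O'.
\]
So $\cE^*$ is nef. As $c_1(\cE)\equiv0$, the bundle $\cE$ is numerically flat. By \cite[Theorem 1.18]{DPS94} it has a filtration by subbundles with unitary flat quotients. Let $u$ be the unitary representation given by the direct sum of these quotients.

\step{3}{The representation $u$ is nowhere solvable.}

Suppose that $u(\pi_1(C))$ is virtually solvable for a curve $C\to T$. The identity component of its closure is compact and solvable, hence a torus. After replacing $C$ by a finite \'etale cover, $\cE_C$ therefore has a complete flag $(\cE_j)$ whose quotients have degree zero.

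We show by induction on dimension that $\xi_C^{\dim Z}\cdot Z>0$ for every subvariety $Z\subseteq S'_C$. Let $\dim Z>0$, and let $j$ be the smallest index for which $p^*\cE_j\to\xi_C$ is non-zero on $Z$. This map gives a non-zero section of $\xi_C\otimes p^*(\cE_j/\cE_{j-1})^{-1}$ on $Z$. Its divisor $D$ is numerically equivalent to $\xi_C|_Z$, so $D\neq0$ by strict nefness. By induction,
\[
\xi_C^{\dim Z}\cdot Z=\xi_C^{\dim Z-1}\cdot D>0.
\]
For $Z=S'_C$ this contradicts \eqref{eq.volume}.
\end{proof}

\section{Integrality of restricted representations}\label{s.integral}

From now on we fix a projective manifold $Y$ and an integer $r\geqslant1$. We write $\cR$ for the set of isomorphism classes of irreducible representations of $\pi_1(Y)$ of rank at most $r$. A \emph{twist} of a representation is its tensor product with a representation of rank one. The aim of this section is the following result.

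\begin{prop}\label{p.integral}
Let $g:W\to Y$ be a morphism of projective manifolds, and let $\cC$ be the set of irreducible constituents of the representations $g^*\sigma$ with $\sigma\in\cR$. Suppose that $\cC$ is finite up to twist. Then, for every $U\in\cC$, the traces of $\End U$ are algebraic integers.
\end{prop}

Before the proof we recall two arithmetic results. Spread out a projective manifold $M$ to a smooth projective scheme over a finitely generated subring of $\CC$. A closed fibre $M_0/\FF_q$ is called a \emph{good reduction} of $M$. There is a specialization homomorphism $\pi_1(M)\to\pi_1^{\text{\'et}}(M_0\otimes\overline\FF_q)$. It has dense image and is compatible with morphisms that have been spread out. So a lisse $\overline\QQ_\ell$-sheaf on $M_0\otimes\overline\FF_q$ gives a representation of $\pi_1(M)$ with traces in $\overline\ZZ_\ell$. This operation preserves irreducibility and distinguishes non-isomorphic sheaves.

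The first result is proved in \cite[\S 2.2]{dJE24}, following \cite{Dri01}. It rests on de Jong's conjecture, established for odd $\ell$ by Gaitsgory \cite{Gai07}.

\begin{thm}[Drinfeld, de Jong--Esnault]\label{t.arithmetic}
Let $\cM$ be the moduli scheme, of finite type over the ring of integers of a number field $K$, of absolutely irreducible representations of $\pi_1(Y)$ of rank $k$ with a fixed determinant of finite order. Let $\ell$ be an odd prime unramified in $K$. Let $z\in\cM$ be a closed point with residue field $\FF$ of characteristic $\ell$, at which $\cM_{\mathrm{red}}$ is smooth over $\cO_K$. Let $Y_0/\FF_q$ be a good reduction of $Y$ with $q$ prime to $\ell\cdot|\GL(k,\FF)|$. Then $z$ lifts to a $\overline\ZZ_\ell$-point of $\cM$ which comes from a lisse $\overline\QQ_\ell$-sheaf on $Y_0\otimes\FF_{q^m}$ for some $m\geqslant1$.
\end{thm}

The second result is the existence of companions. The version for Weil sheaves reduces to the case of irreducible sheaves with determinant of finite order by \cite[1.3.4 and 1.3.14]{Del80}.

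\begin{thm}[\cite{Laf02,Del12,Dri12}]\label{t.companion}
Let $M_0$ be a smooth geometrically connected variety over $\FF_q$. Let $\ell,\ell'$ be primes not dividing $q$, and fix a field isomorphism $\overline\QQ_\ell\cong\overline\QQ_{\ell'}$. For every semisimple lisse Weil $\overline\QQ_\ell$-sheaf $\mathcal F$ on $M_0$ there is a unique semisimple lisse Weil $\overline\QQ_{\ell'}$-sheaf $\mathcal F'$ with the same characteristic polynomials of Frobenius at all closed points.
\end{thm}

By uniqueness, $\mathcal F\mapsto\mathcal F'$ is a bijection. It commutes with direct sums, tensor operations, extension of $\FF_q$, and pull-back followed by semisimplification. Hence it preserves irreducibility. It also preserves geometric irreducibility, which amounts to irreducibility over all finite extensions of $\FF_q$.

Moreover, two semisimple sheaves are geometrically isomorphic if and only if their companions are. To see this, extend $\FF_q$ until all constituents are geometrically irreducible. Two geometrically irreducible sheaves are geometrically isomorphic exactly when they differ by a rank one sheaf pulled back from $\FF_q$, and companions preserve this relation.

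\begin{proof}[Proof of Proposition \ref{p.integral}]
Let $\cS$ be the set of isomorphism classes of the representations $\End U$, $U\in\cC$. It is finite and stable under $\Aut(\CC)$, so all the traces in question are algebraic. Fix a prime $\ell'$ and an isomorphism $\overline\QQ_{\ell'}\cong\CC$. It suffices to show that every $s\in\cS$ has traces in $\overline\ZZ_{\ell'}$. We say that $s$ \emph{appears} in $\sigma\in\cR$ if $s\cong\End U$ for an irreducible constituent $U$ of $g^*\sigma$.

\step{1}{The condition that $s$ appears in $\sigma$ is open and closed in $\sigma$.}

For $U_1,\dots,U_m\in\cC$ of total rank $k$, consider the set of all points $\bigoplus_jU_j\otimes\chi_j$ of $M_B(W,k)$, where the $\chi_j$ have rank one. This set is closed for the Euclidean topology. Indeed, along a convergent sequence the eigenvalues of each $\gamma\in\pi_1(W)$ and of $\gamma^{-1}$ are bounded. So each $\chi_j(\gamma)$ stays in a compact subset of $\CC^*$, and the $\chi_j$ converge along a subsequence.

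Two sets of this kind are equal or disjoint. By assumption, finitely many of them contain all the $g^*\sigma$ of rank $k$. Since $g^*$ is continuous, the constituents of $g^*\sigma$ are locally constant up to twist.

\step{2}{Every $s\in\cS$ appears in an arithmetic representation, on one good reduction.}

For each $s$ choose a member of $\cR$ in which $s$ appears. After a twist, its determinant has finite order. Let $k_s$ be its rank, and let $\cM_s$ be the moduli scheme with this rank and determinant. We take all the $\cM_s$ over one number field $K\subset\CC$, over which all their geometric components are defined. By Step 1 and generic smoothness, there is a non-empty open subscheme $\cM_s^\circ\subseteq(\cM_s)_{\mathrm{red}}$, smooth over $\cO_K$, such that $s$ appears in every point of $\cM_s^\circ\otimes_{\cO_K}\CC$.

Choose a large prime $\ell$ and an isomorphism $\overline\QQ_\ell\cong\CC$. It determines a prime of $K$, above which each $\cM_s^\circ$ has a closed point $z_s$. Let $\FF_s$ be its residue field. Choose a good reduction $g_0:W_0\to Y_0$ of $g$ over a field $\FF_q$, with $q$ prime to $\ell\ell'\prod_s|\GL(k_s,\FF_s)|$. Apply Theorem \ref{t.arithmetic} to each $z_s$ and enlarge $\FF_q$. We get geometrically irreducible lisse $\overline\QQ_\ell$-sheaves $\mathcal F_s$ on $Y_0$ of rank $k_s$ whose representations are points of $\cM^\circ_s$. Thus $s$ appears in the representation of $\mathcal F_s$.

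\step{3}{Counting.}

Enlarge $\FF_q$ so that all irreducible constituents of the sheaves $g_0^*\mathcal F_s$ are geometrically irreducible. For each $s$, some constituent $\mathcal U_s$ of $g_0^*\mathcal F_s$ is such that $\End\mathcal U_s$ gives the representation $s$ of $\pi_1(W)$.

Take companions for $\overline\QQ_\ell\cong\CC\cong\overline\QQ_{\ell'}$. The sheaf $\mathcal F'_s$ is geometrically irreducible, so it defines a member of $\cR$. The sheaf $\mathcal U'_s$ is a geometrically irreducible constituent of $g_0^*\mathcal F'_s$, so it defines a member of $\cC$. Therefore $\End\mathcal U'_s$ defines an element $s'\in\cS$, and its traces lie in $\overline\ZZ_{\ell'}$.

The sheaves $\End\mathcal U_s$ are pairwise geometrically non-isomorphic, hence so are their companions. So $s\mapsto s'$ is an injective map from the finite set $\cS$ to itself. It is therefore surjective.
\end{proof}

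\section{Big line bundles from Higgs fields}\label{s.big}

This section contains the only step in the proof of Theorem \ref{t.C} that uses the representation $\rho$.

\begin{prop}\label{p.big}
Suppose that $\pi_1(Y)$ has a nowhere solvable representation $\rho$ of rank $r$. Let $Z_1\subseteq Y$ be a subvariety of dimension $n\geqslant1$. Then there are an alteration $\nu:Z\to Z_1$ and a finite set $I$ of direct summands of representations $\nu^*\sigma$, $\sigma\in\cR$, such that $Z$ is adapted to every $V\in I$ and the line bundle $\bigotimes_{V\in I}P_V$ is big.
\end{prop}

We need a standard consequence of Jordan's theorem.

\begin{lem}\label{l.jordan}
There is a constant $c(r)$ with the following property. Every reductive subgroup $G\subseteq\GL(k,\CC)$, $k\leqslant r$, has a subgroup $G_1\supseteq G^\circ$ of index at most $c(r)$ such that $\CC^k$ is a direct sum of $G_1$-stable subspaces which are irreducible under $G^\circ$.
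\end{lem}

\begin{proof}
Let $\CC^k=\bigoplus V_j\otimes M_j$ be the isotypic decomposition under $G^\circ$, with $V_j$ irreducible. A subgroup of index at most $r!$ preserves every summand and acts on it by operators of the form $a\otimes b$. The resulting homomorphism to $\mathrm{PGL}(M_j)$ kills $G^\circ$, so its image is finite. By Jordan's theorem, the preimage of this image in $\mathrm{SL}(M_j)$ has an abelian subgroup of bounded index. That subgroup is diagonalizable, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.big}]
Start with a resolution $\nu:Z\to Z_1$. The group $\pi_1(Z)$ has finitely many subgroups of index at most $c(r)$. Replace $Z$ by the \'etale cover defined by their intersection. Let $\cV$ be the set of irreducible constituents of all the $\nu^*\sigma$, $\sigma\in\cR$. By Lemma \ref{l.jordan}, each $V\in\cV$ stays irreducible on every subgroup of finite index, and hence on every alteration of $Z$. We keep the same notation for pull-backs to alterations, and write $(E_V,\theta_V)$ for the harmonic bundle of $V$.

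\step{1}{A morphism to an abelian variety.}

Let $I\subseteq\cV$ be finite and let $Z'\to Z$ be an alteration adapted to all its members. Let $H_I\subseteq H^1(Z',\QQ)$ be the smallest sub-Hodge structure such that $H_I^{1,0}$ contains $\eta-\eta'$ whenever $\eta,\eta'$ are eigenforms of the same $V\in I$. There is a morphism $a_I:Z'\to A_I$ to an abelian variety with $a_I^*H^0(A_I,\Omega^1)=H_I^{1,0}$. Pull-back by an alteration is an injective morphism of Hodge structures. So $H_I$ is compatible with further alterations, and $\dim a_I(Z')$ depends only on $I$.

Choose $I_0$ for which this dimension is maximal. Replace $Z$ by an alteration adapted to all members of $I_0$, and write $a:Z\to A$ for $a_{I_0}$.

Let $V\in\cV$. By maximality, $H^{1,0}_{I_0}$ and $H^{1,0}_{I_0\cup\{V\}}$ span the same subspace of the cotangent space at a general point of an adapted alteration. Consequently
\begin{equation}\label{eq.single}
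\theta_V(v)\text{ has a single eigenvalue whenever }da(v)=0.
\end{equation}
This holds first over a dense open subset of $Z$. By continuity it holds wherever $da$ has its generic rank, which is an open set independent of $V$.

Let $W$ be the connected component through a general point of the corresponding fibre of $a$. By generic smoothness, $W$ is a projective manifold along which $da$ has its generic rank, and $T_W=\ker da|_W$. The morphism $g=\nu|_W:W\to Y$ is generically finite onto its image. Let $\cC$ be the set attached to $g$ in Proposition \ref{p.integral}. It consists of the irreducible constituents of the $V|_W$, $V\in\cV$.

\step{2}{The set $\cC$ is finite up to twist.}

Let $t$ be the order of the torsion subgroup of $H_1(W,\ZZ)$. Every representation of $\pi_1(W)$ has a twist whose determinant has order dividing $t$. Let $\cC_k\subseteq M_B(W,k)$ be the set of those twists $U$ of rank $k$ members of $\cC$ for which $(\det U)^{\otimes t}$ is trivial.

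The set $\cC_k$ is constructible by Chevalley's theorem. Indeed, an irreducible $U$ is a twist of a member of $\cC$ exactly when there exist $\sigma\in\cR$, a rank one representation $\chi$ and a non-zero intertwining map $U\otimes\chi\to g^*\sigma$.

For $U\in\cC_k$, each operator $\theta_U(v)$ has a single eigenvalue by \eqref{eq.single}. It has trace zero because $\det U$ has finite order. So it is nilpotent, and $\cC_k$ is relatively compact by Theorem \ref{t.NAH} (4). A relatively compact constructible subset of an affine variety is finite.

\step{3}{For some finite set $I$ with $I_0\subseteq I\subseteq\cV$, the following bundle map is injective over a dense Zariski open set:}
\begin{equation}\label{eq.injective}
T_Z\longrightarrow a^*T_A\oplus\bigoplus_{V\in I}\End(E_V)/\CC\,\mathrm{id},\qquad v\longmapsto\big(da(v),(\theta_V(v))_{V\in I}\big).
\end{equation}

It suffices to obtain injectivity at one point. If $W$ is a point, take $I=I_0$. Assume $\dim W>0$.

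Let $\cS$ be the finite set of isomorphism classes of the $\End U$, $U\in\cC$. Put $\Sigma=\bigoplus_{s\in\cS}s$, and let $\Gamma$ be the image of this semisimple representation. The traces of $\Sigma$ are fixed by $\Aut(\CC)$, and they are algebraic integers by Step 2 and Proposition \ref{p.integral}. So they lie in $\ZZ$.

It follows that $\Gamma$ is discrete. Indeed, the linear span of $\Gamma$ is a semisimple algebra, so its trace form is non-degenerate. If $\gamma_1,\dots,\gamma_m\in\Gamma$ form a basis of this algebra, then $x\mapsto(\tr x\gamma_j)_j$ is a linear isomorphism onto $\CC^m$ which sends $\Gamma$ into $\ZZ^m$.

By Theorem \ref{t.NAH}, the action of $\CC^*$ preserves $\cR$, hence $\cC$, hence $\cS$. A divisible group acts trivially on a finite set. So $\Sigma$ underlies a polarized complex variation of Hodge structure. As $\Gamma$ is discrete, we get a holomorphic period map $\Phi:W\to\Gamma\backslash\mathcal D$. The differential of its local lifts to the period domain $\mathcal D$ is the Higgs field $\theta_\Sigma$.

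Suppose that $v\mapsto\theta_\Sigma(v)$ is injective at no point of $W$. Then the fibres of $\Phi$ have positive dimension at every point. Choose a curve $C\to W$ contracted by $\Phi$ and passing through a point where $g$ is quasi-finite. Then $C\to Y$ is non-constant. The image of $\pi_1(C)$ in $\Gamma$ fixes a point of $\mathcal D$, so it is finite. Hence a subgroup of finite index in $\pi_1(C)$ acts by scalars on every $U\in\cC$. All Jordan--H\"older factors of $g^*\rho$ belong to $\cC$, so $\rho$ is triangular on this subgroup. This contradicts the assumption that $\rho$ is nowhere solvable.

So $\theta_\Sigma$ is injective on $T_wW$ for some $w\in W$. If $v\in T_wW$ and every $\theta_V(v)$ is a scalar, then $\theta_\Sigma(v)=0$, because the Higgs field of $\End U$ is $[\theta_U,\cdot\,]$. Thus the subspaces
\[
\{v\in T_wW:\theta_V(v)\text{ is a scalar}\},\qquad V\in\cV,
\]
have zero intersection. Finitely many of them already have zero intersection. Adding the corresponding $V$ to $I_0$ makes \eqref{eq.injective} injective at $w$.

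\step{4}{The line bundle $P=\bigotimes_{V\in I}P_V$ is big.}

Replace $Z$ by an alteration adapted to all members of $I$. The conclusion of Step 3 persists. Let $\Theta=\sum_{V\in I}\Theta_V\geqslant0$ be the curvature form of $P$. Let $d$ be its maximal rank, and let $\Omega\subseteq Z$ be the non-empty open set where its rank is $d$. If $d=n$, then $P$ is nef with $P^n>0$, and we are done.

Suppose $d<n$. Let $H$ be an ample divisor, and consider the rational alternating form
\[
q(\alpha,\beta)=\int_Z\alpha\wedge\beta\wedge c_1(P)^d\wedge c_1(H)^{n-d-1}
\]
on $H^1(Z,\QQ)$. Its radical $R$ is a rational sub-Hodge structure. The Hermitian form $iq(\alpha,\bar\beta)$ on $H^{1,0}(Z)$ is semipositive. So a holomorphic $1$-form $\alpha$ belongs to $R^{1,0}$ if and only if $q(\alpha,\bar\alpha)=0$. This means that $i\alpha\wedge\bar\alpha\wedge\Theta^d$ vanishes identically. Hence
\begin{equation}\label{eq.radical}
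R^{1,0}=\{\alpha\in H^0(Z,\Omega^1_Z):\alpha\text{ vanishes on }\ker\Theta\text{ over }\Omega\}.
\end{equation}

Over $\Omega$, the kernel of $\Theta$ is a non-zero continuous subbundle of $T_Z$. By Lemma \ref{l.scalar} and continuity, $\theta_V(v)$ is a scalar for every $v$ in this subbundle and every $V\in I$. So the differences of the eigenforms of each $V\in I_0$ lie in $R^{1,0}$. By minimality, $H_{I_0}\subseteq R$. Now \eqref{eq.radical} shows that $da$ also vanishes on $\ker\Theta$ over $\Omega$. This contradicts Step 3.
\end{proof}

\section{Proofs of Theorem \ref{t.C} and Theorem \ref{t.A}}

By Lemma \ref{l.formulas} (2), the form $\omega_E$ can fail to be a negatively curved metric only in directions $v$ for which $\theta(v)$ is normal. The next proposition supplies a correction in exactly these directions.

\begin{prop}\label{p.psi}
Suppose that $\pi_1(Y)$ has a nowhere solvable representation. Then there are a harmonic bundle $(E,\theta)$ on $Y$ and a smooth function $\psi:Y\to\RR$ such that $\cL\psi(v)>0$ for every $v\neq0$ with $\theta(v)$ normal.
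\end{prop}

We prepare a lemma. Let $M$ be a complex manifold. Let $\mu$ be a positive Radon measure on the total space of $T_M$ whose support is proper over $M$ and avoids the zero section. We call $\mu$ \emph{closed} if $\int\cL u\,d\mu=0$ for all $u\in C_c^\infty(M,\RR)$.

\begin{lem}\label{l.measure}
Let $\mu$ be a closed measure, and let $s$ be a smooth section of a vector bundle with connection $D$ over an open subset of $M$. Then $D_vs=0$ for $\mu$-almost every vector $v$ lying over the zero set of $s$.
\end{lem}

\begin{proof}
Taking real and imaginary parts in local frames, we may assume that $s$ is a real function. Let $\chi\geqslant0$ be a smooth function with compact support in its domain. Let $\kappa\in C_c^\infty(\RR)$ satisfy $\kappa''(0)=1$. Uniformly on the support of $\mu$,
\[
\cL\big(\varepsilon^2\chi\,\kappa(s/\varepsilon)\big)(v)=\chi\,\kappa''(s/\varepsilon)\,|\partial s(v)|^2+O(\varepsilon).
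\]
Integrate and let $\varepsilon\to0$. Dominated convergence gives $\int_{\{s=0\}}\chi\,|\partial s(v)|^2\,d\mu=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.psi}]
Let $r$ be the rank of the given representation, and fix a Hermitian metric on $Y$. Let $\cN$ be the compact set of unit tangent vectors $v$ such that $\theta_\sigma(v)$ is normal for \emph{all} $\sigma\in\cR$.

It suffices to find $\psi$ with $\cL\psi>0$ on $\cN$. Indeed, the unit vectors with $\cL\psi\leqslant0$ then form a compact set, which is covered by the open sets $\{v:\theta_\sigma(v)\text{ is not normal}\}$. We take for $E$ the direct sum of the harmonic bundles in a finite subcover.

Suppose that no such $\psi$ exists. Then $\cN$ is non-empty, and the subspace $\{\cL\psi|_\cN\}$ of $C^0(\cN)$ misses the open cone of positive functions. By the Hahn--Banach theorem there is a non-zero closed measure $\mu$ supported on $\cN$. We shall derive a contradiction.

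\step{1}{Restriction to a subvariety.}

Let $K\subseteq Y$ be the image of the support of $\mu$, let $\overline K$ be its Zariski closure, and let $Z_1$ be an irreducible component of $\overline K$. Let $B\subseteq Z_1$ be any non-empty smooth Zariski open subset which avoids the other components. Then $B$ is open in $\overline K$ and meets $K$, so $\mu$ has positive mass over $B$.

Apply Lemma \ref{l.measure} to local equations of $B$. It shows that almost every vector over $B$ is tangent to $B$. In particular $\dim Z_1\geqslant1$. Every function in $C_c^\infty(B)$ extends to a smooth function with compact support in $Y\setminus(\overline K\setminus B)$. On vectors tangent to $B$, the value of $\cL$ does not depend on the extension. So $\mu$ induces a non-zero closed measure on $T_B$.

Take $\nu:Z\to Z_1$ and $I$ as in Proposition \ref{p.big}. Let $P=\bigotimes_{V\in I}P_V$, with curvature form $\Theta=\sum_{V\in I}\Theta_V$. By Kodaira's lemma, $mP\sim H+G$ with $m>0$, $H$ ample and $G$ effective. Choose $B$ to be the complement of an effective Cartier divisor $G_1$ on $Z_1$, so small that $B'=\nu^{-1}(B)$ is finite \'etale over $B$, avoids $G$, and lies in $Z_V^\circ$ for all $V\in I$. Replacing $(m,H,G)$ by $(km,\,kH-\nu^*G_1,\,kG+\nu^*G_1)$ with $k\gg0$, we may assume that $\Supp G=Z\setminus B'$.

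Summing over the sheets of $B'\to B$ lifts our measure to a non-zero closed measure $\mu'$ on $T_{B'}$.

\step{2}{We have $\Theta(v)=0$ for $\mu'$-almost every $v$.}

Let $V\in I$. Its harmonic bundle is an orthogonal summand of the pull-back of that of some $\sigma\in\cR$. So $\theta_V(v)$ is normal for almost every $v$. Apply Lemma \ref{l.measure} to the finitely many sections $\pi_J-\pi_J^*$ of $\End E_V$ over $B'$. Since $\pi_J$ is holomorphic, $D'\pi_J^*=0$. Hence, for almost every $v$, we have $D'_v\pi_J=0$ for all $J$ such that $\pi_J$ is self-adjoint at the base point of $v$. Lemma \ref{l.null} now gives $\Theta_V(v)=0$ almost everywhere.

\step{3}{The contradiction.}

Give $H$ a metric with curvature form $\omega_H>0$. Let $s_G$ be the section of $mP-H$ defining $G$, and put $u=\log|s_G|^2$. On $B'$ we have $\ddb u=\omega_H-m\Theta$, and the sets $\{u\geqslant c\}$ are compact. Choose a smooth convex non-decreasing function $\kappa$ which vanishes near $-\infty$, such that $\kappa'(u)>0$ on a set of positive measure. Then $\kappa\circ u$ has compact support in $B'$, and Step 2 yields
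\[
0=\int\cL(\kappa\circ u)\,d\mu'\geqslant\int\kappa'(u)\,\omega_H(v)\,d\mu'>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.C}]
Take $(E,\theta)$ and $\psi$ as in Proposition \ref{p.psi}, and fix a Hermitian metric on $Y$. Let $\delta(v)$ be the distance from $\theta(v)$ to the set of normal endomorphisms. The function $\delta$ is continuous and $\delta(zv)=|z|\delta(v)$ for $z\in\CC$. By compactness of the unit sphere bundle, there are constants $c,M>0$ with
\begin{equation}\label{eq.coercive}
\cL\psi(v)+M\delta(v)^2\geqslant c|v|^2\qquad\text{for all }v\in T_Y.
\end{equation}

\step{1}{A linear criterion for negative curvature.}

For a closed real $(1,1)$-form $\alpha$ and a holomorphic germ $g:(\CC,0)\to Y$, put
\[
Q_\alpha(g)=\partial_t\partial_{\bar t}\,\alpha(g'(t))\big|_{t=0}.
\]
This is linear in $\alpha$. It depends only on the $2$-jet of $g$, which we write in coordinates as $(x,v,w)=(g(0),g'(0),g''(0))$. Replacing $g(t)$ by $g(zt)$ multiplies it by $|z|^4$.

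Suppose that $Q_\alpha(g)>0$ whenever $(v,w)\neq(0,0)$. For $v=0$ we have $Q_\alpha(g)=\alpha(w)$, so $\alpha$ is a K\"ahler form. In normal coordinates for $\alpha$, the germ $g(t)=tv$ gives $Q_\alpha(g)=-R_\alpha(v,\bar v,v,\bar v)$. So $\alpha$ has negative holomorphic sectional curvature.

\step{2}{Proof of {\rm(1)}.}

Cover $Y$ by finitely many compact subsets of coordinate charts, and work in these charts. Up to rescaling $t$, all jets with $(v,w)\neq(0,0)$ lie in the compact set $\mathcal J$ defined by $|v|^4+|w|^2=1$.

By Lemma \ref{l.formulas} (2), we have $Q_{\omega_E}\geqslant0$. Call a jet with $(v,w)\neq(0,0)$ \emph{null} if $Q_{\omega_E}$ vanishes on it. For a null jet, $\theta(v)$ is normal and $D'_t(\theta(g'))=0$ at $t=0$. Writing $\theta=\sum\theta_jdz^j$, the second condition reads $\theta(w)=-\sum v^jD'_v\theta_j$. So null jets satisfy
\begin{equation}\label{eq.nulljet}
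\delta(v)=0,\qquad|\theta(w)|\leqslant C_1|v|^2
\end{equation}
with a uniform constant $C_1$.

Put $\alpha_\lambda=\ddb e^{\lambda\psi}$. We claim that $Q_{\alpha_\lambda}>0$ on all null jets once $\lambda$ is large.

If $v=0$, then $\theta(w)=0$ by \eqref{eq.nulljet}. So $\cL\psi(w)>0$, and $Q_{\alpha_\lambda}(g)=\alpha_\lambda(w)>0$ for every $\lambda>0$.

If $v\neq0$, rescale so that $|v|=1$, and put $p=\psi\circ g$. Differentiating $e^{\lambda p}$ twice in $t$ and twice in $\bar t$ gives, at $t=0$,
\[
\lambda^{-1}e^{-\lambda p}Q_{\alpha_\lambda}(g)
=\lambda|\lambda p_t^2+p_{tt}|^2+2\lambda p_{t\bar t}^2+\Xi,
\]
where
\[
\Xi=4\lambda^2|p_t|^2p_{t\bar t}+4\lambda\re(p_{\bar t}\,p_{tt\bar t})+p_{tt\bar t\bar t}.
\]
With summation over repeated indices, the chain rule gives
\begin{align*}
p_{t\bar t}&=\cL\psi(v),\\
p_{tt\bar t}&=\psi_{j\bar l}\,w^j\bar v^l+\psi_{jk\bar l}\,v^jv^k\bar v^l,\\
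p_{tt\bar t\bar t}&=\cL\psi(w)+2\re\big(\psi_{jk\bar l}\,v^jv^k\bar w^l\big)+\psi_{jk\bar l\bar m}\,v^jv^k\bar v^l\bar v^m.
\end{align*}
In terms of the vector $\zeta=w+2\lambda p_tv$, we therefore have
\[
\Xi=\cL\psi(\zeta)+2\re\big(\psi_{jk\bar l}\,v^jv^k\bar\zeta^l\big)+\psi_{jk\bar l\bar m}\,v^jv^k\bar v^l\bar v^m.
\]
The endomorphism $2\lambda p_t\theta(v)$ is normal, so $\delta(\zeta)\leqslant|\theta(w)|\leqslant C_1$. By \eqref{eq.coercive},
\[
\Xi\geqslant c|\zeta|^2-MC_1^2-C_2|\zeta|-C_2\geqslant-C_3,
\]
where $C_2$ and $C_3$ depend neither on the jet nor on $\lambda$. Also $p_{t\bar t}\geqslant c$ by \eqref{eq.coercive} and \eqref{eq.nulljet}. Hence $Q_{\alpha_\lambda}(g)>0$ as soon as $2\lambda c^2>C_3$. This proves the claim.

Fix such a $\lambda$. On the compact subset of $\mathcal J$ where $Q_{\alpha_\lambda}\leqslant0$, the function $Q_{\omega_E}$ has a positive lower bound. So for small $\varepsilon>0$ the closed form $\omega=\omega_E+\varepsilon\alpha_\lambda$ satisfies $Q_\omega>0$ on all of $\mathcal J$. Step 1 gives (1).

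\step{3}{Proof of {\rm(2)}.}

Let $e_1,\dots,e_N$ be a flat frame of $E$ over $Y\univ$, and put
\[
b=\sum_{k=1}^N\log|e_1\wedge\dots\wedge e_k|^2.
\]
We apply Lemma \ref{l.formulas} (3) to the harmonic bundles $\bigwedge^kE$. Since $\theta$ is bounded, $db$ and $\ddb b$ are bounded. Let $(A_{jl})$ be the matrix of $\theta(v)$ in the orthonormal basis obtained from $e_1,\dots,e_N$ by the Gram--Schmidt process. The same lemma gives
\[
\cL b(v)=2\sum_k\sum_{j\leqslant k<l}\big(|A_{lj}|^2+|A_{jl}|^2\big)\geqslant2\sum_{j\neq l}|A_{jl}|^2\geqslant2\,\delta(v)^2,
\]
because diagonal matrices are normal. By \eqref{eq.coercive}, the function $\varphi=Mb+\psi$ satisfies $\cL\varphi(v)\geqslant c|v|^2$. Its differential and its complex Hessian are bounded. All Hermitian metrics on $Y$ are comparable, so (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.A}]
By Theorem \ref{t.B}, the group $\pi_1(Y)$ has a nowhere solvable representation. Theorem \ref{t.C} gives (1) and (2). Hyperbolicity follows from (1) by the Ahlfors--Schwarz lemma. Finally, a projective manifold with a K\"ahler metric of negative holomorphic sectional curvature has ample canonical divisor by \cite{WY16}.
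\end{proof}

\begin{exa}\label{e.sharp}
The following examples show the limits of Theorem \ref{t.A}. Let $C$ be a curve of genus two with hyperelliptic involution $\iota$. The orbifold fundamental group of $C/\iota$ is generated by six involutions with product one. Send them to $a,a,b,b,c,c$, where $a,b,c$ are half-turns generating a dense subgroup of $\mathrm{SO}(3)$. We obtain an $\iota$-equivariant unitary flat bundle $V$ of rank three on $C$. Its monodromy is dense in $\mathrm{SO}(3)$ on every finite cover of $C$. In particular it is nowhere solvable.
\begin{enumerate}
\item \emph{Log canonicity cannot be weakened.} Let $Y$ be any projective manifold and $L$ an ample line bundle on it. Let $f:X=\PP(\cO_Y\oplus L)\to Y$, with its two disjoint sections $S_-$ and $S_+\sim S_-+f^*L$. For rational $0<\varepsilon<1$ and $\Delta=(1+\varepsilon)S_-$, the divisor
\[
-(K_{X/Y}+\Delta)\sim_\QQ(1-\varepsilon)S_++\varepsilon f^*L
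\]
is ample.

\item \emph{The base cannot have nodes.} Let $X_1\to C$ be the flag bundle of $V$. By the proof of Theorem \ref{t.B}, $-K_{X_1/C}$ is strictly nef. Consider the fibration
\[
X=(X_1\times X_1)/\iota\longrightarrow Y=(C\times C)/\iota,
\]
where $\iota$ acts diagonally. Both quotient maps are \'etale in codimension one. So $X$ is klt and $-K_{X/Y}$ is strictly nef. The surface $Y$ has only nodes, but the image of the diagonal is a rational curve.

\item \emph{In the log canonical case, $f$ need not be locally trivial.} Let $L$ be an ample line bundle on $C$ with a section $s\in H^0(C,L^{\otimes2})$ having simple zeros. Let $q\in H^0(C,\mathrm{Sym}^2V)$ be the flat non-degenerate quadratic form. In $\PP(V\oplus L)$, with tautological class $\xi$, put $X=\{q+s=0\}\in|2\xi|$ and $\Delta=X\cap\PP(V)$. Both are smooth, and adjunction gives $-(K_{X/C}+\Delta)\sim\xi|_X$. This class is strictly nef, because $L$ is ample and $V$ is stable of degree zero on every finite cover of $C$. The general fibre of $X\to C$ is a smooth quadric, while the fibres over the zeros of $s$ are cones.

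\item \emph{The bisectional curvature cannot be made non-positive.} Let $Y\to C\times C$ be a double cover branched along a smooth ample curve, with ramification curve $R$. The pull-back of $\mathrm{pr}_1^*V\oplus\mathrm{pr}_2^*V$ has nowhere solvable monodromy, so $Y$ is a base as in Theorem \ref{t.A}. But $\Omega^1_Y|_R$ has the quotient $\cO_R(-R)$, of negative degree. So $\Omega^1_Y$ is not nef.
\end{enumerate}
\end{exa}

\end{document}
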